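\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\tp}{\widetilde\pi}
\newcommand{\tr}{\widetilde\rho}

\title{Lie-formality of Poisson manifolds via the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Sharygin and Talalaev that
differential forms on a Poisson manifold $(M,\pi)$ make a formal differential
graded Lie algebra. It consists in restricting forms on the Poisson manifold
$(M\times\R,\,t\pi)$ to the slices $t=1$ and $t=0$. Their explicit
$L_\infty$-isomorphism is recovered from the Jacobi identity on the same
manifold.
\end{abstract}

\section{Introduction}

A homomorphism of differential graded (DG) Lie algebras is a
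\emph{quasi-isomorphism} if it is bijective on cohomology. A DG Lie algebra is
\emph{formal} if a chain of quasi-isomorphisms, pointing in either direction,
joins it to its cohomology. Such a chain is usually hard to write down. For this
reason formality is most often proved by constructing an $L_\infty$-morphism,
from which a chain is then obtained by general theory.

The forms on a Poisson manifold $(M,\pi)$, with the Koszul bracket \cite{Kos},
make a DG Lie algebra $L(M,\pi)$. Sharygin and Talalaev \cite{ST} proved that it
is formal. More precisely, they showed that the exponential of an explicit
coderivation is an $L_\infty$-isomorphism between $L(M,\pi)$ and the de Rham
complex with zero bracket. Their argument rests on a calculus of cup-products of
coderivations.

The shortest proof known to us is that of Fiorenza and Manetti \cite{FM}. They
characterize second order differential operators by an identity between
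coderivations, combine it with Cartan's formula for the Schouten bracket,
exponentiate, and apply the bar--cobar resolution. Braun and Lazarev \cite{BL}
deduce the theorem from the degeneration property of Batalin--Vilkovisky
algebras, using minimal models. Gualtieri, Matviichuk and Scott \cite{GMS} obtain
it by changing a transversal to a Dirac structure. Guan and Muro \cite{GM} obtain
it by computing the cohomology of the operad of exact Batalin--Vilkovisky
algebras.

Here we observe that the chain required by the definition can be written down at
once. The bivector $t\pi$ on the cylinder $M\times\R$ is Poisson, and restriction
to the slices $t=1$ and $t=0$ gives homomorphisms
\begin{equation}\label{roof}
L(M,\pi)\longleftarrow L(M\times\R,\,t\pi)\longrightarrow L(M,0).
\end{equation}
Both are quasi-isomorphisms, by the homotopy invariance of de Rham cohomology. The
algebra on the right is abelian, and formality follows. No coalgebras,
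$L_\infty$-morphisms, second order operators, Schouten brackets or operads enter
this argument. The explicit formula of \cite{ST} needs coalgebras to be stated,
and we show that it follows from the $dt$-component of the Jacobi identity on the
cylinder.

The cylinder itself is not new. It is the Heisenberg--Poisson manifold of
Weinstein \cite{W}, which is used in quantization \cite{H}. It is also standard in
deformation theory to express equivalences by families over $\R[t,dt]$, see
\cite{Man}. We are not aware of an earlier use of \eqref{roof} to prove formality.

In \S2 we construct the algebra $L(M,\pi)$. This material is classical, and proofs
are included to keep the note self-contained. In \S3 we fix the notation for the
explicit formula. The theorem is proved in \S4. A reader interested only in
formality needs Lemma~\ref{slices} and part (i) of the theorem, and can skip \S3.

\section{Brylinski complex of a Poisson manifold}

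Let $\pi$ be a Poisson bivector on a smooth manifold $M$, so that
$\{f,g\}=\pi(df,dg)$ satisfies the Jacobi identity. The letters $f,g,h$ denote
functions and $a,b,c$ denote homogeneous forms. We write $|a|$ for the degree of
$a$ and omit the sign $\wedge$.

A graded derivation of $\Omega(M)$ is a local operator, and locally each form is a
sum of products of functions and their differentials. Hence:
\begin{itemize}
\item[$(*)$] a derivation of $\Omega(M)$ that vanishes on all $f$ and all $df$ is
zero.
\end{itemize}

\paragraph{\fbox{Koszul bracket}}
In local coordinates let $\pi^{ij}=\{x^i,x^j\}$, and let $\iota_i$ be the
contraction with $\partial/\partial x^i$. Put
\begin{equation}\label{tp}
\tp(a,b)=(-1)^{|a|-1}\sum_{i,j}\pi^{ij}\,(\iota_ia)(\iota_jb).
\end{equation}
This expression is tensorial, so it is defined globally. It satisfies
$\tp(a,b)=(-1)^{|a||b|}\tp(b,a)$ and $\tp(df,dg)=\{f,g\}$, and $\tp(a,\cdot)$ is a
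derivation of degree $|a|-2$. Define
\begin{equation}\label{K}
\begin{aligned}
K_\pi(a,b)&=d\tp(a,b)-\tp(da,b)-(-1)^{|a|}\tp(a,db),\\
[a,b]&=(-1)^{|a|-1}K_\pi(a,b).
\end{aligned}
\end{equation}
Up to sign conventions, this expression for the Koszul bracket appears in
\cite{ST}, where it is attributed to I.~Nikonov.

The operation $K_\pi$ is graded symmetric, because $\tp$ is. The operator
$K_\pi(a,\cdot)$ is the graded commutator of $d$ with $\tp(a,\cdot)$, minus
$\tp(da,\cdot)$, so it is a derivation of degree $|a|-1$. Finally, $d^2=0$ gives
$dK_\pi(a,b)+K_\pi(da,b)+(-1)^{|a|}K_\pi(a,db)=0$. In terms of the bracket these
three facts read
\begin{align}
[a,b]&=-(-1)^{(|a|-1)(|b|-1)}[b,a],\label{skew}\\
[a,bc]&=[a,b]\,c+(-1)^{(|a|-1)|b|}\,b\,[a,c],\label{leib}\\
d[a,b]&=[da,b]+(-1)^{|a|-1}[a,db].\label{dif}
\end{align}
Substitution in \eqref{K} also gives
\begin{equation}\label{gen}
[f,g]=0,\qquad [df,g]=\{f,g\},\qquad [df,dg]=d\{f,g\}.
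\end{equation}
By $(*)$, only one bracket satisfies \eqref{skew}, \eqref{leib} and \eqref{gen}.
So ours is the bracket considered in \cite{ST}.

\paragraph{\fbox{Jacobi identity}}
Let $\Sigma\Omega(M)$ be the space of forms, with $k$-forms placed in degree
$k-1$. Define $\Sigma H(M)$ from de Rham cohomology in the same way.

\begin{lemma}[Koszul]\label{dgla}
$L(M,\pi)=(\Sigma\Omega(M),d,[\,,\,])$ is a DG Lie algebra.
\end{lemma}

\begin{proof}
In view of \eqref{skew} and \eqref{dif}, it remains to prove the vanishing of
\[
J(a,b,c)=[a,[b,c]]-(-1)^{(|a|-1)(|b|-1)}[b,[a,c]]-[[a,b],c].
\]
This is a derivation in $c$ by \eqref{leib}. By \eqref{skew}, a permutation of the
arguments changes it only by a sign. Applying $(*)$ three times, we may assume that
each argument is a function or the differential of a function. Since $J$ lowers the
form degree by $2$, only $J(df,dg,h)$ and $J(df,dg,dh)$ have to be computed. By
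\eqref{gen}, the first is $\{f,\{g,h\}\}-\{g,\{f,h\}\}-\{\{f,g\},h\}=0$, and the
second is the differential of the first.
\end{proof}

\section{$L_\infty$-algebras and $L_\infty$-morphisms}

We recall the standard notation; see \cite[\S2]{FM} or \cite{Man}.

\paragraph{\fbox{Coderivations}}
Let $V$ be the space $\Omega(M)$ with $k$-forms placed in degree $k-2$. This shift
does not change parities. Let $S(V)=\bigoplus_{n\ge1}S^nV$ be the graded symmetric
coalgebra. A linear map $u\colon S^kV\to V$ extends to the coderivation
\[
\widehat u(a_1\odot\dots\odot a_n)=\sum_\sigma\pm\,
u(a_{\sigma(1)},\dots,a_{\sigma(k)})\odot a_{\sigma(k+1)}\odot\dots\odot
a_{\sigma(n)},
\]
where $\sigma$ runs over the $(k,n-k)$-shuffles and $\pm$ is the Koszul sign.
Coderivations are closed under the graded commutator, and each is determined by
its projection to $V$. If $u$ and $v$ are binary, the projection of
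$\widehat u\,\widehat v$ to $V$ is the ternary operation
\begin{multline}\label{circ}
(u\circ v)(a,b,c)=u(v(a,b),c)+(-1)^{|b||c|}u(v(a,c),b)\\
+(-1)^{|a|(|b|+|c|)}u(v(b,c),a).
\end{multline}
In particular, \eqref{skew} gives
$(K_\pi\circ K_\pi)(a,b,c)=(-1)^{|b|}J(a,b,c)$. Thus the Jacobi identity reads
$K_\pi\circ K_\pi=0$.

\paragraph{\fbox{Three operators}}
Let $D$, $B$ and $\Pi$ be the coderivations extending $-d$, $K_\pi$ and $\tp$.
Their degrees are $1$, $1$ and $0$. The $L_\infty$-structure of $L(M,\pi)$ is the
codifferential $D+B$, and that of the abelian algebra $L(M,0)$ is $D$. An
\emph{$L_\infty$-morphism} is a homomorphism of symmetric coalgebras that
intertwines the codifferentials.

Since $\Pi$ maps $S^nV$ to $S^{n-1}V$, the series $e^\Pi$ is finite on each
element. Being the exponential of a coderivation of degree $0$, it is a coalgebra
automorphism, with inverse $e^{-\Pi}$. Comparing projections to $V$, we see that
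the first line of \eqref{K} says exactly that
\begin{equation}\label{first}
\Pi D-D\Pi=B.
\end{equation}

\section{Main theorem}

\subsection{The cylinder over a Poisson manifold}

Let $t$ be the coordinate on $\R$. Give $M\times\R$ the bivector $\rho=t\pi$, that
is,
\[
\{F,G\}_\rho(x,t)=t\,\{F(\cdot,t),G(\cdot,t)\}(x).
\]
This bracket is computed slice by slice, and on each slice it is a constant
multiple of a Poisson bracket. So $\rho$ is Poisson, and Lemma~\ref{dgla} applies
to it. Let $p\colon M\times\R\to M$ be the projection, and let $j_s(x)=(x,s)$.

\begin{lemma}\label{slices}
For each $s\in\R$, the restriction
$j_s^*\colon L(M\times\R,\rho)\to L(M,s\pi)$ is a surjective quasi-isomorphism of
DG Lie algebras.
\end{lemma}

\begin{proof}
Formula \eqref{tp} for $\rho$ involves only contractions with the fields
$\partial/\partial x^i$. These fields are tangent to the slices, so the
contractions commute with $j_s^*$. Hence
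\[
j_s^*\tr(a,b)=s\,\tp(j_s^*a,j_s^*b).
\]
As $j_s^*$ also commutes with $d$, it preserves the bracket \eqref{K}.

Next, $j_s^*p^*=1$. The usual operator
\[
I\bigl(a(t)+dt\,b(t)\bigr)=\int_s^tb(\tau)\,d\tau,\qquad a(t),b(t)\in\Omega(M),
\]
satisfies $dI+Id=1-p^*j_s^*$. So $j_s^*$ is surjective, and it is bijective on
cohomology.
\end{proof}

The next lemma is needed only for the explicit formula.

\begin{lemma}\label{comm}
$\Pi B=B\Pi$.
\end{lemma}

\begin{proof}
Regard forms $a,b,c$ on $M$ as forms on the cylinder, by means of $p^*$. Then
$\tr(a,b)=t\,\tp(a,b)$, and \eqref{K} gives
\begin{equation}\label{cyl}
K_\rho(a,b)=t\,K_\pi(a,b)+dt\,\tp(a,b).
\end{equation}
Since $\tr(dt,\cdot)=0$, we likewise have $K_\rho(ta,c)=t\,K_\rho(a,c)$ and
$K_\rho(dt\,a,c)=-dt\,K_\rho(a,c)$. Applying \eqref{cyl} twice, we get
\begin{multline*}
K_\rho(K_\rho(a,b),c)=t^2K_\pi(K_\pi(a,b),c)\\
+t\,dt\,\bigl(\tp(K_\pi(a,b),c)-K_\pi(\tp(a,b),c)\bigr).
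\end{multline*}
Sum this over the three shuffles in \eqref{circ}. The left side becomes zero, by
the Jacobi identity on the cylinder. The coefficient of $t\,dt$ therefore gives
$\tp\circ K_\pi-K_\pi\circ\tp=0$. This operation is the projection to $V$ of the
coderivation $\Pi B-B\Pi$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{Th}[Sharygin--Talalaev]\label{main}
Let $(M,\pi)$ be a Poisson manifold.
\begin{itemize}
\item[\rm(i)] The DG Lie algebra $L(M,\pi)$ is formal. It is quasi-isomorphic to
$\Sigma H(M)$ with zero differential and zero bracket.
\item[\rm(ii)] One has $e^{\Pi}De^{-\Pi}=D+B$. Thus $e^\Pi$ is an
$L_\infty$-isomorphism from $L(M,0)$ to $L(M,\pi)$.
\end{itemize}
\end{Th}

\begin{proof}
(i) Extend the map that takes a closed form to its class to a graded linear map
$q\colon\Omega(M)\to H(M)$. It is a quasi-isomorphism of complexes. It is also a
Lie homomorphism $L(M,0)\to\Sigma H(M)$, since both brackets vanish. By
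Lemma~\ref{slices}, both arrows in
\[
L(M,\pi)\xleftarrow{\ \ j_1^*\ \ }L(M\times\R,\,t\pi)
\xrightarrow{\ \ qj_0^*\ \ }\Sigma H(M)
\]
are quasi-isomorphisms of DG Lie algebras. In particular the bracket induced on the
cohomology of $L(M,\pi)$ is zero, and $L(M,\pi)$ is formal.

(ii) We exponentiate, as in \cite{ST,FM}. By \eqref{first} and Lemma~\ref{comm},
$\Pi^nD-D\Pi^n=nB\Pi^{n-1}$ for $n\ge1$. Dividing by $n!$ and summing gives
$e^\Pi D=(D+B)e^\Pi$.
\end{proof}

\begin{rem}
Part (ii) is Theorem 1 of \cite{ST} in the form given in the remark after its
proof. That theorem itself is written with a bigraded sign rule, under which both
exponents have a plus sign. This version follows as well. Identify
$\bigwedge^n\Sigma\Omega(M)$ with $S^nV$ by means of the sign
$(-1)^{\sum_i(n-i)(|a_i|-1)}$, and let $\varepsilon=(-1)^{n-1}$ on $S^nV$. The
bigraded operators of \cite{ST} then become $D'=D\varepsilon$,
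$\Pi'=\Pi\varepsilon$ and $B$. The operator $\varepsilon$ commutes with $D$ and
anticommutes with $\Pi$ and $B$. So \eqref{first} and Lemma~\ref{comm} turn into
\[
\Pi'D'+D'\Pi'=B,\qquad \Pi'B+B\Pi'=0.
\]
Hence $\frac{d}{ds}\bigl(e^{s\Pi'}D'e^{s\Pi'}\bigr)=e^{s\Pi'}Be^{s\Pi'}=B$, and
$e^{\Pi'}D'e^{\Pi'}=D'+B$.
\end{rem}

\paragraph{\fbox{Corollaries and discussion}}
Part (ii) yields the explicit formality morphism of \cite{ST}.

\begin{cor}
Let $f_1\colon H(M)\to\Omega(M)$ be a graded linear choice of closed
representatives, and let $S(f_1)$ be the induced map of symmetric coalgebras. Then
$e^\Pi S(f_1)$ is an $L_\infty$-morphism from $\Sigma H(M)$ to $L(M,\pi)$, and its
linear part is the quasi-isomorphism $f_1$.
\end{cor}

\begin{proof}
$(D+B)e^\Pi S(f_1)=e^\Pi DS(f_1)=0$, because $df_1=0$.
\end{proof}

Restriction of forms also preserves the exterior product. So Lemma~\ref{slices}
gives, with no further work, the following stronger statement, which was obtained
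in \cite{GM} by operadic methods.

\begin{cor}
As a DG Gerstenhaber algebra, $\Omega(M)$ with the Koszul bracket is
quasi-isomorphic to $\Omega(M)$ with the zero bracket.
\end{cor}

\begin{proof}
Both arrows in \eqref{roof} preserve the differential, the product and the bracket.
\end{proof}

Formula \eqref{cyl} explains why the method works. One cannot contract an arbitrary
DG Lie algebra to an abelian one by multiplying its bracket by $t$, because the
rescaled bracket is not compatible with the differential in the $t$-direction. If
we rescale the bivector instead, the Koszul construction supplies the missing term
$dt\,\tp$ by itself.

\end{document}
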